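\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\YB}{\operatorname{YB}}
\newcommand{\yb}{\operatorname{yb}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ex}{\mathbb E}

\title[Almost all bijective Yang--Baxter solutions are involutive]{Almost all finite bijective solutions of the Yang--Baxter equation are involutive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Drinfeld proposed the study of set-theoretic solutions of the Yang--Baxter equation, of which racks are a special case. We determine the asymptotic number and the typical structure of all bijective solutions of order \(n\), with no non-degeneracy assumption. Up to isomorphism, their number is asymptotic to \(\lfloor n^2/4\rfloor!/(\lfloor n/2\rfloor!\,\lceil n/2\rceil!)\). For large \(n\), all but a proportion \(n^{-n/5}\) are obtained by splitting the underlying set into two blocks and choosing one arbitrary bijection between two sets of pairs. In particular, almost all are involutive and degenerate.
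\end{abstract}
\maketitle

\section{Introduction}

Let \(X\) be a finite set and let \(r\colon X^2\to X^2\) be a bijection. On words over \(X\), let \(r_i\) apply \(r\) to the letters in positions \(i\) and \(i+1\). Maps are composed from right to left. We call \(r\) a \emph{solution} of order \(|X|\) if it satisfies the Yang--Baxter equation
\begin{equation}\label{eq:braid}
r_1r_2r_1=r_2r_1r_2
\end{equation}
on \(X^3\). Solutions are isomorphic if they differ by a relabelling of the letters. Write \(r(x,y)=(\lambda_x(y),\rho_y(x))\). A solution is \emph{involutive} if \(r^2\) is the identity, \emph{square-free} if it fixes every pair \((x,x)\), and \emph{non-degenerate} if all \(\lambda_x\) and \(\rho_y\) are bijections. The map \((x,y)\mapsto(x*y,x)\) is a solution exactly when \((X,*)\) is a rack, and a square-free solution exactly when \((X,*)\) is a quandle.

Let \(\YB(n)\) be the number of solutions on \(\{1,\ldots,n\}\), and let \(\yb(n)\) be the number of their isomorphism classes. The study of these solutions was proposed by Drinfeld \cite{Drinfeld}. Vendramin asked for the growth of the number of non-degenerate ones \cite[Problem~4.15]{Vendramin}, and it is argued in \cite{When} that the natural scope of Drinfeld's problem is the class of all bijective solutions. We solve the asymptotic counting problem for this whole class.

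For racks, Blackburn \cite{Blackburn} and Ashford and Riordan \cite{AR} showed that the count is \(2^{(1/4+o(1))n^2}\), and Saki and Faghihi proved that almost every rack has all its orbits of size at most two \cite{SF}. More general solutions have been counted by computer in small orders \cite{AMV,Militaru}. In these orders non-degeneracy is the usual case: it holds for \(3607\) of the \(4395\) classes of order five \cite[Table~2]{When}. In large orders the following construction takes over.

Split \(X\) into nonempty blocks \(X_1\) and \(X_2\). Let \((\Omega,\Omega')\) be either
\[
(X_1\times X_2,\ X_2\times X_1)\qquad\text{or}\qquad(X_1\times X_1,\ X_2\times X_2),
\]
where the second choice requires \(|X_1|=|X_2|\). Take any bijection \(\theta\colon\Omega\to\Omega'\). Let \(r\) be \(\theta\) on \(\Omega\), \(\theta^{-1}\) on \(\Omega'\), and the identity elsewhere. We call \(r\) a \emph{two-block solution} of the first or second kind, respectively. We claim no novelty for this construction. The first kind corresponds to single-vertex \(2\)-graphs, which Yang related to the Yang--Baxter equation \cite{Yang}; compare also Militaru's bipartite solutions \cite{Militaru}.

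\begin{theorem}\label{thm:main}
For all sufficiently large \(n\), two-block solutions account for all but a proportion at most \(n^{-n/5}\) of the isomorphism classes of solutions of order \(n\). This is also true for the solutions on \(\{1,\ldots,n\}\).
\end{theorem}

\begin{corollary}\label{cor:count}
We have
\[
\YB(n)=\bigl(1+O(n^{-2})\bigr)\binom{n}{\lfloor n/2\rfloor}\lfloor n^2/4\rfloor!
\]
and
\[
\yb(n)=\bigl(1+O(n^{-2})\bigr)\frac{\lfloor n^2/4\rfloor!}{\lfloor n/2\rfloor!\,\lceil n/2\rceil!}.
\]
In both counts, almost all solutions are involutive, are degenerate, and have no nontrivial automorphism. The proportion of square-free solutions tends to \(1\) along odd \(n\) and to \(1/2\) along even \(n\).
\end{corollary}

\begin{proof}
A two-block solution is involutive, is degenerate if \(n\ge3\), and is square-free exactly when it is of the first kind. The assertions now follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:blocks} below, and Burnside's lemma.
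\end{proof}

The bound in Theorem~\ref{thm:main} is optimal apart from the constant \(1/5\). Indeed, adjoin a letter to a two-block solution of order \(n-1\), and let \(r\) reverse every pair containing it. This gives a proportion \(n^{-(1+o(1))n}\) of all solutions.

In Section~\ref{sec:type} we attach a partition of \(1\), called the type, to every solution. It takes the place of the orbit partition of a rack. The main step is in Section~\ref{sec:far}, where we show that there are few solutions whose type is far from \((1/2,1/2)\). As in \cite{AR}, we begin that step by revealing a small random part of the structure. The final division into two ranges, according to the number of exceptional letters, follows \cite{SF}. The proofs do not depend on any of the cited results.

\section{Solutions with two blocks}

Throughout, \(|X|=n\) and \(N_n=\lfloor n^2/4\rfloor\). Thus \(N_n!=n^{(1/2-o(1))n^2}\). Elements of \(X^2\) are called \emph{cells}.

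\begin{lemma}\label{lem:blocks}
The two-block construction always satisfies \eqref{eq:braid}. It gives
\[
\bigl(1+O(n^{-2})\bigr)\binom n{\lfloor n/2\rfloor}N_n!
\]
solutions on \(X\). For even \(n\), asymptotically half of them are of each kind. Their average number of nontrivial automorphisms is \(O(n^{-2})\).
\end{lemma}

\begin{proof}
When \(r\) moves a cell, it changes the block of both letters. So a nontrivial application of \(r_1\) changes whether \(r_2\) moves the word, and vice versa. If both maps or neither map moves a word, both sides of \eqref{eq:braid} therefore fix it. If only \(r_1\) moves it, both sides act on it as \(r_2r_1\). The last case is symmetric.

The fixed cells determine the kind and the unordered pair of blocks. The first kind contributes \(\frac12\sum_{k=1}^{n-1}\binom nk(k(n-k))!\) solutions. For even \(n\), the second kind contributes \(\frac12\binom n{n/2}N_n!\). The terms with \(k(n-k)<N_n\) form a proportion \(O(1/N_n)\) of the total. This gives the counts.

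Solutions with a block smaller than \(n/3\) are negligible even when counted \(n!\) times each. So fix blocks of size at least \(n/3\) and a kind, put \(N=|\Omega|\), and choose \(\theta\) at random. An automorphism \(\sigma\) preserves or interchanges the blocks.

Suppose that \(\sigma\) preserves the blocks and moves \(j\ge2\) letters. If it commutes with some \(\theta\), it moves the same number \(J\ge jn/6\) of cells in \(\Omega\) and in \(\Omega'\). The number of such \(\theta\) is then the order of the centralizer of \(\sigma|_\Omega\), which is at most \((N-J)!J^{J/2}\). Their proportion is at most \((9/N)^{J/2}\). Such \(\sigma\) contribute at most \(\sum_{j\ge2}n^j(9/N)^{jn/12}=O(n^{-2})\) to the average.

If \(\sigma\) interchanges the blocks, then \(\sigma\theta=\theta^{-1}\sigma\) on \(\Omega\), so \(\sigma\theta\) is a square root of \(\sigma^2|_\Omega\). A square root of a permutation preserves some of its cycles and pairs the others. It is unique on a preserved cycle, and on a pair it is determined by the image of one point. There are thus at most \(2^NN^{N/2}\) choices of \(\theta\). This is negligible compared with \(N!/(n^2\,n!)\).
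\end{proof}

\section{The type of a solution}\label{sec:type}

Let \(r\) be any solution. Its inverse is a solution, and so is its mirror image, obtained by reading words backwards. For \((x,y,z)\in X^3\), we name the letters on the two sides of \eqref{eq:braid} as follows:
\begin{equation}\label{eq:hex}
\begin{aligned}
(x,y,z)&\xrightarrow{r_1}(u,v,z)\xrightarrow{r_2}(u,w,c)\xrightarrow{r_1}(a,b,c),\\
(x,y,z)&\xrightarrow{r_2}(x,y',z')\xrightarrow{r_1}(a,x',z')\xrightarrow{r_2}(a,b,c).
\end{aligned}
\end{equation}
The six steps use the cells
\begin{gather*}
s_1=(x,y),\quad s_2=(v,z),\quad s_3=(u,w),\\
s_4=(y,z),\quad s_5=(x,y'),\quad s_6=(x',z').
\end{gather*}
This notation is kept for the rest of the paper. In particular, \((u,v)\) always denotes \(r(x,y)\). Random letters are uniform and independent, so each \(s_i\) is uniform on \(X^2\) when \((x,y,z)\) is random. Note that \(a=\lambda_x\lambda_y(z)=\lambda_u\lambda_v(z)\).

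Let \(E\) be the set of cells whose first letter is preserved by \(r\), and let \(F\subseteq E\) be the set of fixed cells. For \(H\subseteq X^2\), put \(H^+(x)=\{y:(x,y)\in H\}\) and \(H^-(y)=\{x:(x,y)\in H\}\). The next lemma is modelled on the identities for partial traces of unitary \(R\)-matrices in \cite{LPW,CL}.

\begin{lemma}\label{lem:degree}
Let \(H\) be \(E\) or \(F\).
\begin{enumerate}
\item We have \(s_1\in H\Leftrightarrow s_6\in H\) and \(s_3\in H\Leftrightarrow s_4\in H\).
\item For every cell \((x,y)\), we have \(|H^+(v)|=|H^+(x)|\) and \(|H^+(u)|=|H^+(y)|\).
\item For every letter \(x\), we have \(|H^-(x)|=|H^+(x)|\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(F\), part (1) holds because \(r_1r_2\) conjugates \(r_1\) to \(r_2\), and \(r_2r_1\) conjugates \(r_2\) to \(r_1\). If \(s_4\in E\), then \(y'=y\), so \(a=u\) and \(s_3\in E\). If \(s_6\in E\), then \(r(s_5)=r(s_3)\), so \(x=u\) and \(s_1\in E\). The converses follow because all the events \(s_i\in E\) have the same probability.

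Put \(\varphi(x)=|H^+(x)|/n\) and \(\psi(x)=|H^-(x)|/n\). Given \(x\), the pair \((y',z')\) is uniform. Part (1) therefore gives \(\varphi(x)=\Ex_{y'}\varphi(\rho_{y'}(x))\). Since \(x\) and \(v\) are both uniform, expanding the square gives \(\Ex(\varphi(x)-\varphi(v))^2=0\). This is the first equality in (2). The sets \(E,F\) for \(r^{-1}\) are \(r(E),F\), and they give the same functions \(\varphi\). The second equality follows.

Conditioning on \(z\) and comparing \(s_4\) with \(s_3\) gives \(\psi(z)=\Ex_v\psi(\lambda_v(z))\). As before, it follows that \(\psi(u)=\psi(y)\) for every cell \((x,y)\). If \((x,y)\in H\), then \(u=x\), so \(\varphi-\psi\) takes the same value at \(x\) and \(y\). Summing over \(H\) gives \(\sum\varphi(\varphi-\psi)=\sum\psi(\varphi-\psi)\). Hence \(\varphi=\psi\).
\end{proof}

Put \(d(x)=|E^+(x)|/n\). This function is the same for \(r\) and \(r^{-1}\), and
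\begin{equation}\label{eq:d}
d(u)=d(y),\qquad d(v)=d(x).
\end{equation}
In particular, \(d(z)=d(y)\) for all \(z\in E^+(y)\).

\begin{lemma}\label{lem:E}
If \((x,y)\) and \((y,z)\) belong to \(E\), then
\[
r(y,z)=(y,z'),\qquad r(v,z')=(v,c),\qquad r(v,z)=(y,c).
\]
\end{lemma}

\begin{proof}
Here \(s_5=s_1\), so \((a,x')=(x,v)\). Since \(s_6\in E\), we have \(b=v\). Then \(r(s_3)=r(s_1)\), so \(w=y\). The three equations describe \(s_4\), \(s_6\) and \(s_2\).
\end{proof}

The following proof uses the fact that braid group actions produce sequences whose law is invariant under passing to subsequences. This idea is due to Gohm and K\"ostler \cite{GK}.

\begin{lemma}\label{lem:atoms}
For all \(x,y,p\in X\),
\[
\Pr_z\bigl(\lambda_x\lambda_y(z)=p\bigr)\le d(p),\qquad
\Pr_z\bigl(\lambda_y(z)=p\bigr)\le\min\{d(y),d(p)\}.
\]
For each value \(t\) of \(d\), the proportion of letters at which \(d\) equals \(t\) is an integer multiple of \(t\). In particular, \(t>0\).
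\end{lemma}

\begin{proof}
For a random word \((x_1,\ldots,x_k)\), put \(\xi_j=\lambda_{x_1}\cdots\lambda_{x_{j-1}}(x_j)\). Applying \(r_{k-1}\cdots r_i\) to the word leaves \(\xi_j\) unchanged for \(j<i\), and replaces \(\xi_j\) by \(\xi_{j+1}\) for \(i\le j<k\). Indeed, \(r_i,\ldots,r_{j-1}\) preserve \(\xi_{j+1}\) because \(\lambda_x\lambda_y=\lambda_u\lambda_v\). Next \(r_j\) makes this value the new \(\xi_j\), and the later maps do not affect the first \(j\) letters. Thus every subsequence of \((\xi_j)\) has the law of the initial segment of the same length.

In the notation \eqref{eq:hex}, \((\xi_1,\xi_2,\xi_3)\) is \((x,u,a)\). The equalities \(x=u=a\) say that \(s_1,s_3\in E\), or equivalently that \(s_1,s_4\in E\). Hence
\[
\Pr(\xi_1=\cdots=\xi_j=p)=d(p)^{j-1}/n\qquad(j=1,2,3).
\]
Let \(\mu_p\) be the proportion of indices \(j\le k\) with \(\xi_j=p\). Keep \(r\) fixed and let \(k\) tend to infinity. Then \(\Ex[\mu_p(\mu_p-d(p))^2]\to0\), so the distance from \(\mu_p\) to \(\{0,d(p)\}\) tends to zero in probability.

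Given \(x_1=x\) and \(x_2=y\), each \(\xi_j\) with \(j\ge3\) is the image of a uniform letter under \(\lambda_x\lambda_y\). So the conditional mean of \(\mu_p\) tends to \(\Pr_z(\lambda_x\lambda_y(z)=p)\), which must be at most \(d(p)\). Conditioning only on \(x_1=y\) gives \(\Pr_z(\lambda_y(z)=p)\le d(p)\). This probability is \(1/n\) times the number of cells that begin with \(y\) and whose images begin with \(p\). The same bound for \(r^{-1}\) shows that it is at most \(d(y)\).

Finally, \(d(\xi_j)=d(x_j)\) by \eqref{eq:d}. By the law of large numbers, \(\sum_{d(p)=t}\mu_p\) tends in probability to the proportion in the statement. Its distance from \(\{0,t,\ldots,nt\}\) also tends to zero in probability.
\end{proof}

List each value \(t\) of \(d\) exactly \(|d^{-1}(t)|/(nt)\) times. The resulting list \(d_1\ge d_2\ge\cdots\) is the \emph{type} of \(r\), and its entries are the \emph{parts}. We set \(d_2=0\) if there is only one part. Then \(\sum d_i=1\) and \(\Ex_y d(y)=\sum d_i^2\). Comparing sizes shows that
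\begin{equation}\label{eq:once}
E^+(y)=\{z:d(z)=d(y)\}\quad\text{if \(d(y)\) occurs once in the type.}
\end{equation}

\section{Solutions without two parts close to one half}\label{sec:far}

Let \(n\) be large, and put \(L=\ln n\) and \(K=L^8\). A \emph{sample} is a nonempty finite set \(I\) together with at most five maps \(I\to X^2\), all of whose fibres have size at most \(|I|/K\).

\begin{lemma}\label{lem:sample}
Given at most \(n^5\) samples, there is a set \(\Phi\) of at most \(2n^2/L\) cells such that each sample has an index all of whose images lie in \(\Phi\).
\end{lemma}

\begin{proof}
In each sample, a greedy choice gives at least \(K/25\) indices with pairwise disjoint sets of images. Put each cell in \(\Phi\) independently with probability \(1/L\). A given sample fails with probability at most \(\exp(-L^3/25)=o(n^{-5})\). The size bound holds with probability at least \(1/2\).
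\end{proof}

The matrix \(M(x,p)=\Pr_y(\rho_y(x)=p)\) is doubly stochastic. Call a cell \((x,y)\) \emph{light} if \(M(x,v)<K^{-5}\), and \emph{marked} if it is light and not in \(E\). Put
\[
Z(y)=\{z:(y,z)\text{ is marked}\}.
\]
For \(s=(x,y)\notin E\), let \(A(s)\) consist of \(x\), \(u\), and all letters that equal \(\lambda_x\lambda_y(z)\) for at least \(K^{-4}n\) elements \(z\in Z(y)\). Put \(m(s)=\infty\) if more than \(K^{-3}n\) elements \(z\in Z(y)\) have \(\lambda_x\lambda_y(z)\notin A(s)\). Otherwise put \(m(s)=|A(s)|\), which is at least two. Define
\[
Q(r)=\frac1{n^2}\sum_{s\text{ marked}}\frac1{m(s)}.
\]
The next lemma shows that a marked cell needs to be recorded with probability at most \(1/m(s)\) in a suitable random description of \(r\).

\begin{lemma}\label{lem:code}
For each fixed \(q\ge0\), at most \(n^{(q+o(1))n^2}\) solutions on \(X\) satisfy \(Q(r)+Q(r^{-1})\le q\).
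\end{lemma}

\begin{proof}
Fix such a solution. Say that a set \(P\) of cells \emph{determines} a cell \(s\) if every solution agreeing with \(r\) on \(P\) also agrees with \(r\) at \(s\). Evaluating a consequence of \eqref{eq:braid} on a word gives a closed walk in \(X^3\). Each step uses one cell, either forwards or backwards. If \(P\) determines the cells used in all steps but one, then it determines the cell in the remaining step, since the walk must close.

We identify the cell \(s\) of \(r\) with the cell \(r(s)\) of \(r^{-1}\). Under this identification, let \emph{co-light}, \(\hat A(s)\) and \(\hat m(s)\) denote the notions above for \(r^{-1}\). Put \(\In(p)=\{p\}\times X\) and \(\Out(p)=r^{-1}(\In(p))\). Call a letter \(p\) \emph{large} if \(d(p)\ge K^{-4}\). Call a cell \emph{small} if neither of its letters is large.

We claim that some set \(\Phi\) of at most \(2n^2/L\) cells has the following properties, as well as their analogues for \(r^{-1}\).
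\begin{enumerate}
\item[(a)] Let \(s=(x,y)\notin E\). Each \(p\in A(s)\setminus\{x,u\}\) is large, and \(\Phi\cup\Out(p)\) determines \(s\). If \(m(s)=\infty\), then \(\Phi\) determines \(s\).
\item[(b)] If \(x\) is large, then \(\Phi\cup\In(x)\) determines every cell of \(\Out(x)\).
\item[(c)] The set \(\Phi\) determines all but at most \(2n^2/K\) small light cells.
\end{enumerate}
We obtain \(\Phi\) from Lemma~\ref{lem:sample}, using the samples described below and their analogues for \(r^{-1}\). There are \(O(n^4)\) of them, and they depend only on \(r\).

For (a), the letter \(p\) is large by Lemma~\ref{lem:atoms}. Regard \(s_2,\ldots,s_6\) as functions of \(z\in Z(y)\). The maps \(s_2,s_4\) are injective. The fibres of \(s_6\) have size less than \(K^{-5}n\), because \(s_6\) ends in \(\rho_z(y)\) and \((y,z)\) is light. So \(s_2,s_4,s_6\) form a sample on the set of \(z\) with \(a=p\). On this set, \(s_3,s_5\in\Out(p)\). Hence \(\Phi\cup\Out(p)\) determines \(s\). If \(m(s)=\infty\), use instead the set of \(z\in Z(y)\) with \(a\notin A(s)\). There the fibres of \(s_3,s_5\) have size less than \(K^{-4}n\), so all five maps form a sample.

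For (b), fix \(y\) and let \(z\) range over \(E^+(v)\), which has \(d(x)n\ge K^{-4}n\) elements. Here \(r(v,z)=(v,c)\), so \(c\) determines \(z\). Evaluate the relation
\[
r_1^{-2}r_2r_1=r_2r_1r_2^{-2}
\]
on \((x,y,z)\). The left side visits \((u,v,z)\), \((u,v,c)\), \((x,y,c)\) and \((r^{-1}(x,y),c)\). It uses \((x,y)\) twice, and it uses \((v,z)\) and \(r^{-1}(x,y)\). The right side uses \(r^{-1}(y,z)\), \(r^{-2}(y,z)\), a cell of \(\In(x)\), and a cell whose image ends in \(c\). The four cells used by \(r_2^{\pm1}\) are injective functions of \(z\), so they form a sample. Thus \(\Phi\cup\In(x)\) determines the cell \(r^{-1}(x,y)\).

For (c), let \(s=(x,y)\) be small and let \(z\) range over \(X\). Then \(s_6\) is small by \eqref{eq:d}. By Lemma~\ref{lem:atoms}, the fibres of \(s_3=(u,\lambda_v(z))\) and \(s_5=(x,\lambda_y(z))\) have size less than \(K^{-4}n\). Draw an arc from \(s\) to \(s'\) if \(s_6=s'\) for at least \(K^{-3}n\) values of \(z\). On these values, \(s_2,s_3,s_4,s_5\) form a sample, so \(\Phi\cup\{s'\}\) determines \(s\). If at least \(K^{-2}n\) values of \(z\) belong to no arc from \(s\), then all five maps form a sample on them, and \(\Phi\) determines \(s\). Let \(C(s)\) be the set of cells reachable from \(s\), including \(s\). If \(|C(s)|\ge K\), its inclusion in \(X^2\) is a sample, and again \(\Phi\) determines \(s\).

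Suppose that \(\Phi\) does not determine \(s\). Then \(|C(s)|<K\), and \(\Phi\) determines no cell of \(C(s)\). Let \(V\) be the set of last letters of the images of cells in \(C(s)\). Since \(r(s_6)\) ends in \(c=\rho_z(v)\), each row of \(M\) indexed by \(V\) has mass at most \(K^{-2}\) outside \(V\). Double stochasticity gives
\[
\sum_{p\notin V,\ p'\in V}M(p,p')=\sum_{p\in V,\ p'\notin V}M(p,p')\le K^{-1}.
\]
As \(v\in V\), at most \((K^{-1}+|V|K^{-5})n\le2n/K\) light cells have an image ending in \(v\). Summing over the letters \(v\) that arise in this way proves (c).

We now construct a set \(P\) that determines every cell. Start with \(\Phi\), the small cells not determined by \(\Phi\), and the cells of \(E\) that are not small. Order the large letters at random. Independently, for each large \(p\), select one of \(\In(p)\) and \(\Out(p)\) by a fair coin. Consider each cell \(s=(x,y)\notin E\) that is neither small nor determined by \(\Phi\). At least one of \(x,u\) is large. Add \(s\) to \(P\) if the earliest large letter in \(A(s)\cup\hat A(s)\) is \(x\) and \(\In(x)\) is selected, or if it is \(u\) and \(\Out(u)\) is selected.

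By induction along the order, \(P\) determines \(\In(p)\cup\Out(p)\) for every large \(p\). Indeed, take a cell \(s\) in the set selected for \(p\). If it is neither in \(P\) nor determined by \(\Phi\), then \(A(s)\cup\hat A(s)\) contains a large letter \(p'\) earlier than \(p\). By (a) and its analogue, \(\Phi\cup\In(p')\cup\Out(p')\) determines \(s\); this is immediate if \(p'\in\{x,u\}\). So the selected set is determined, and (b) or its analogue gives the other set. Thus \(r\) is the only solution with the restriction \(r|_P\).

If both \(x\) and \(u\) are large, then \(s\) is added with probability at most \(1/m(s)\). If only one is large, the probability is at most \(1/(2(m(s)-1))\le1/m(s)\). The same holds with \(\hat m(s)\). We can therefore fix the random choices so that the number of added light cells, plus the number of added co-light cells, is at most \(qn^2\).

It remains to describe \(r|_P\). If \((x,y)\) is not light, then \(v\) lies in a list of at most \(K^5\) letters depending on \(x\). If it is not co-light, then \(u\) lies in such a list depending on \(y\). If it lies in \(E\) and is not small, then \(u=x\), and Lemma~\ref{lem:E} gives \(\Pr_z(\lambda_v(z)=y)\ge d(y)\ge K^{-4}\). Since these probabilities sum to one over \(v\), this places \(v\) in a list of at most \(K^4\) letters depending on \(y\).

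There are \(2^{O(n^2)}\) choices for \(P\), the lists, and the information about which lists apply to which cells. By (c), its analogue and the bound on \(|\Phi|\), at most \((q+o(1))n^2\) output letters are not covered by these descriptions. The number of solutions is thus at most \(2^{O(n^2)}K^{10n^2}n^{(q+o(1))n^2}\).
\end{proof}

\begin{lemma}\label{lem:far}
For every \(\gamma>0\) there is an \(\varepsilon>0\) such that, for large \(n\), at most \(n^{(1/2-\varepsilon)n^2}\) solutions on \(X\) have \(d_2<1/2-\gamma\).
\end{lemma}

\begin{proof}
The solutions \(r\) and \(r^{-1}\) have the same type. By Lemma~\ref{lem:code}, it suffices to bound \(4Q(r)\) by a constant less than \(1\) that depends only on \(\gamma\).

Put \(\delta=K^{-3}\) and \(h(y)=|Z(y)|/n\). Let \(t(y)=d_2\) if \(d(y)=d_1\), and let \(t(y)=d_1\) otherwise. Then \(t(y)\le1-d(y)\). By \eqref{eq:once}, we have \(d(z)\le t(y)\) for all \(z\in Z(y)\). For such \(z\), we have \(d(a)=d(z)\), and \(a\ne u\) by Lemma~\ref{lem:degree}(1). Lemma~\ref{lem:atoms} therefore gives
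\begin{equation}\label{eq:h}
h(y)\le(m(x,y)-1)\,t(y)+\delta
\end{equation}
whenever \((x,y)\notin E\) and \(m(x,y)\) is finite.

Let \(g_j(y)\) be the proportion of letters \(x\) for which \((x,y)\) is marked and \(m(x,y)=j\). There are \(n^2\,\Ex_yh(y)\) marked cells, so
\[
4Q(r)\le\Ex_y\bigl[h(y)+g_2(y)+g_3(y)/3\bigr].
\]
Fix \(y\) and omit it from the notation. We claim that
\begin{equation}\label{eq:point}
h+g_2+g_3/3\le\max\bigl\{1-d,\ \tfrac23(1-d+2t)\bigr\}+2\sqrt\delta.
\end{equation}
We have \(h\le1-d\) and, by Lemma~\ref{lem:degree}(3), \(g_2+g_3\le1-d\). This proves the claim if \(h<\sqrt\delta\) or \(g_2=g_3=0\). If \(g_2=0<g_3\), then \eqref{eq:h} gives \(h\le2t+\delta\). Thus \(h\le\frac23(2t+\delta)+\frac13(1-d)\), which suffices.

Now let \(g_2>0\) and \(h\ge\sqrt\delta\). Then \(h\le t+\delta\). If \(m(x,y)=2\), all but \(\delta n\) elements \(z\in Z(y)\) have \(a=x\), that is, \(x\in E^-(\lambda_y(z))\). For each \(z\in Z(y)\), this last set has \(d(z)n\le tn\) elements. Counting pairs \((x,z)\) gives \(g_2(h-\delta)\le th\), so \(g_2\le t+\sqrt\delta\). The left side of \eqref{eq:point} is consequently at most \((5t+1-d)/3+2\sqrt\delta\). Since \(t\le1-d\), the claim follows.

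Suppose that \(d_1>1/4\). Choose \(d_1n\) letters at which \(d=d_1\); on these \(t=d_2\). On all other letters, replace \(t\) by its upper bound \(d_1\), which makes the second term of the maximum the larger one. If the first term is larger on the chosen letters, averaging \eqref{eq:point} gives
\[
4Q(r)\le d_1(1-d_1)+\tfrac23(1-d_1)(1+2d_1)+o(1)\le\tfrac{27}{28}+o(1).
\]
Otherwise, using \(\Ex_yd(y)\ge d_1^2+d_2^2\), we obtain
\begin{align*}
4Q(r)&\le\tfrac23\bigl(1-d_1^2-d_2^2+2d_1d_2+2d_1(1-d_1)\bigr)+o(1)\\
&=1-\tfrac23(d_1-d_2)^2-\tfrac43(d_1-\tfrac12)^2+o(1)\le1-\gamma^2/3+o(1).
\end{align*}

If \(10^{-3}<d_1\le1/4\), then the maximum in \eqref{eq:point} is at most \(1-2d/3\). Hence \(4Q(r)\le1-\frac23d_1^2+o(1)\).

Finally, let \(d_1\le10^{-3}\), and put \(Y=\{y:h(y)\le1/20\}\). At most \(n^2/20\) marked cells begin in \(Y\), and \(|X\setminus Y||Y|\le n^2/4\). So at most \(3n^2/10\) marked cells end in \(Y\). By \eqref{eq:h}, all other marked cells have \(m(s)\ge50\). Thus \(Q(r)\le3/20+1/50<1/4\).
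\end{proof}

\section{Solutions with two parts}

Call a solution \emph{complementary} if its type has exactly two parts and \(E=F\). We write \(S^c\) for \(X\setminus S\).

\begin{lemma}\label{lem:two}
At most \(2^{n^2}n^n\) solutions on \(X\) have exactly two parts and are not complementary. A complementary solution is involutive, and each cell \((x,y)\notin F\) satisfies
\begin{equation}\label{eq:comp}
F^+(v)=F^+(y)^c,\qquad F^-(u)=F^-(x)^c.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there are two parts and that \((x,y)\in E\setminus F\), so \(v\ne y\). By Lemma~\ref{lem:E}, each \(z\in E^+(y)\) has \(z'\ne z\) and \(z\notin E^+(v)\). Thus \(F^+(y)\) is empty and \(E^+(y),E^+(v)\) are disjoint. By Lemma~\ref{lem:degree}(2), every \(z\) in their union has \(d(z)=d(y)\) and \(F^+(z)=\emptyset\). The union has size \(2d(y)n\), so the type is \((1/2,1/2)\), the union is \(X\), and \(F=\emptyset\).

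Now every \((x,y)\in E\) has \(v\ne y\) and \(\Pr_z(\lambda_v(z)=y)\ge1/2\). Also \(\Pr_z(\lambda_y(z)=y)=1/2\) and \(\sum_p\Pr_z(\lambda_p(z)=y)=1\). Hence \(v=\kappa(y)\) for a function \(\kappa\colon X\to X\). By Lemma~\ref{lem:E}, the \(n\) cells whose images begin with \(y\) are given by
\[
r(y,z)=(y,\kappa(z)),\qquad r(\kappa(y),z)=(y,\kappa^2(z))\qquad(z\in E^+(y)).
\]
So \(E\) and \(\kappa\) determine \(r\), which proves the first assertion.

Let \(r\) be complementary and let \((x,y)\notin F\). If \(s_2,s_4\in F\), then \(s_3=r(s_1)\) lies in \(F\) by Lemma~\ref{lem:degree}(1), which is impossible. Thus \(F^+(y)\) and \(F^+(v)\) are disjoint. Their sizes add up to \((d(y)+d(x))n=n\), where we use \eqref{eq:once} if the parts are unequal. The mirror argument, with Lemma~\ref{lem:degree}(3), completes the proof of \eqref{eq:comp}.

Take \(z\in F^+(v)\). Then \(s_4\notin F\), and \eqref{eq:comp} for \(s_4\) shows that \(s_5\in F\). From \eqref{eq:hex} we get \(r^2(x,y)=(x,b)\) and \(r^2(y,z)=(b,z)\). The first equation shows that \(r^2\) preserves the first letter of every cell. The second then gives \(b=y\).
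\end{proof}

\begin{lemma}\label{lem:comp}
For large \(n\), at most \(n^{-n/3}N_n!\) complementary solutions on \(X\) are not two-block solutions.
\end{lemma}

\begin{proof}
If the parts are unequal, then \eqref{eq:d}, \eqref{eq:once} and Lemma~\ref{lem:two} show that \(r\) is a two-block solution. So let the type be \((1/2,1/2)\). Every letter begins exactly \(n/2\) moved cells. By \eqref{eq:comp}, the sets \(F^-(x)\) form some number \(j\) of complementary pairs, and the two sets in the \(i\)th pair occur for the same number \(e_i\) of letters \(x\). Here \(\sum e_i=n/2\).

There are at most \(2^{jn}(2j)^n\le4^{jn}\) choices of \(F\) with a given \(j\). For each of them, \eqref{eq:comp} leaves at most \(\prod_i(e_in/2)!\) choices of \(r\). Moreover,
\[
\frac{N_n!}{\prod_i(e_in/2)!}\ge\Bigl(\frac{(n/2)!}{\prod_ie_i!}\Bigr)^{n/2}
\ge\Bigl(\frac{(n/2)!}{(n/2-j+1)!}\Bigr)^{n/2}\ge(n/6)^{(j-1)n/2}.
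\]
The cases \(j\ge2\) therefore contribute at most \(n^{-n/2+o(n)}N_n!\).

If \(j=1\), then \(F=(S\times U)\cup(S^c\times U^c)\) for sets \(S,U\) of size \(n/2\). On a moved cell, \(r\) changes whether the first letter is in \(U\) and whether the second is in \(S\). Put \(J=2|S\cap U||S\setminus U|\). Of the \(N_n\) moved cells beginning in \(U\), exactly \(J\) end in \(S\). This leaves at most \(J!(N_n-J)!\) choices of \(r\). If \(J=0\), then \(U\) is \(S\) or \(S^c\), and \(r\) is a two-block solution. Otherwise \(n-2\le J\le N_n/2\), and the contribution is at most \(4^nN_n!/\binom{N_n}{n-2}=n^{-n+o(n)}N_n!\).
\end{proof}

Call \(G\subseteq X\) a \emph{base} of \(r\) if for each \(y\notin G\) there is an \(x\in G\) with \(r(x,y)\in G^2\). An automorphism is determined by its restriction to a base. A complementary solution of order \(n\) is \emph{generic} if it has a base of size at most \(n/10\). It then has at most \(n^{n/10}\) automorphisms.

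\begin{lemma}\label{lem:base}
At most \(n^{(1/2-1/200+o(1))n^2}\) complementary solutions on \(X\) with \(d_2\ge0.49\) are not generic.
\end{lemma}

\begin{proof}
For each \(y\), list the values taken at least \(\sqrt n\) times by \(x\mapsto\lambda_x(y)\), and do the same for \(x\mapsto\rho_y(x)\). Each list has at most \(\sqrt n\) entries. Call a moved cell \((x,y)\) \emph{cheap} if \(u\) or \(v\) is on the corresponding list for \(y\). Call \(y\) \emph{good} if at least \(n/100\) moved cells ending in \(y\) are not cheap.

For good \(y\), a greedy choice gives at least \(\sqrt n/1000\) letters \(x\) with pairwise disjoint sets \(\{x,u,v\}\). Include each letter in a random set independently with probability \(1/40\). With probability tending to one, this set has size at most \(n/20\) and contains one such triple for every good \(y\). Adding the letters that are not good gives a base.

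So a solution that is not generic has more than \(n/20\) letters that are not good. Each ends at least \(0.48n\) cheap cells. The involution \(r\) has \(d_1d_2n^2\le n^2/4\) transpositions, and at least \(n^2/100\) of them contain a cheap cell. Choose a cell from each transposition, cheap if possible. There are \(2^{O(n^2)}\) choices for these cells, for which of them are cheap, and for the lists. The image of a chosen cell has at most \(2n^{3/2}\) possibilities if the cell is cheap, and at most \(n^2\) otherwise. Multiplying gives the bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put \(\gamma=10^{-4}\) and \(T=N_n!/n!\). By Lemma~\ref{lem:blocks}, \(\YB(n)\ge n!T\) and \(\yb(n)\ge T\). For both assertions it is enough to show that at most \(n^{-n/5}T\) isomorphism classes are not two-block. By Lemma~\ref{lem:far}, the solutions with \(d_2<1/2-\gamma\) contribute \(o(n^{-n}T)\).

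Let \(d_2\ge1/2-\gamma\). Put \(X'=\{x:d(x)\ge1/2-\gamma\}\) and \(W=X\setminus X'\), and write \(\ell=|X'|\) and \(k=|W|\). Then \(\ell=(d_1+d_2)n\) and \(k\le2\gamma n\). By \eqref{eq:d}, \(r\) preserves \(X'\times X'\) and \(W\times W\), and it interchanges \(X'\times W\) and \(W\times X'\). Let \(r'\) be the induced solution on \(X'\). Since \(E^+(x)\subseteq X'\) for \(x\in X'\), its type is \((d_1n/\ell,d_2n/\ell)\).

There are at most \(2nk\) cells outside \(X'\times X'\), so any \(r'\) has at most \(n^{4nk}\) extensions to \(X\). By Lemmas~\ref{lem:two} and~\ref{lem:base}, the number of solutions for which \(r'\) is not a generic complementary solution is at most
\[
n^{(1/2-1/200+8\gamma+o(1))n^2}=o(n^{-n}T).
\]

Assume now that \(r'\) is generic. If \(k=0\), Lemma~\ref{lem:comp} and the bound on automorphisms show that at most \(n^{-n/3+n/10}T\) classes are not two-block.

Let \(k\ge1\). Fix \(r'\), a base \(G\) of size at most \(\ell/10\), and the set \(W\). For \(y\in X'\setminus G\), choose \(x\) with \(x,u,v\in G\). For each \(z\in W\), the cells \(s_1,s_6\) lie in \(X'\times X'\), and \(s_2,s_3,s_5\) lie in \(G\times W\). These five cells determine \(s_4=(y,z)\). Hence \(r\) on \(X'\times W\) is determined by its restriction to \(G\times W\). Since \(r'\) is involutive, the same is true of \(r^{-1}\), and this gives \(r\) on \(W\times X'\). Allowing arbitrary values on \(W\times W\), we find that \(r'\) has at most
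\[
n^{4|G|k+2k^2}\le n^{0.41nk}
\]
extensions of the form under consideration.

By Lemma~\ref{lem:comp}, there are at most \(2^{\ell+2}N_\ell!\) complementary solutions on \(X'\). The generic ones therefore form at most \(n^{n/10}2^{\ell+2}N_\ell!/\ell!\) isomorphism classes. We have \(n!/\ell!\le n^k\). Also \(N_n-N_\ell\ge0.499nk\), so \(N_n!/N_\ell!\ge n^{0.99nk}\) for large \(n\). The number of classes with this value of \(k\) is thus at most
\[
2^{n+2}\,n^{k+n/10+0.41nk-0.99nk}\,T\le n^{-0.4nk}\,T.
\]
Summing over \(k\ge1\) and adding the earlier contributions gives at most \(n^{-n/5}T\) classes for all sufficiently large \(n\). \qed

\section*{Use of generative AI}
The arguments and the text of this paper were produced by an AI system. No proof relies on a computer calculation.

\end{document}
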